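# A short proof that the Mishna–Rechnitzer walks are not holonomic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mishna and Rechnitzer proved that quarter-plane walks with steps {NW, NE, SE}, or with steps {NW, N, SE}, have non-holonomic counting series. We give one short, self-contained proof for both models. A monomial substitution reduces both to the same three-term recurrence. Fibonacci polynomials then give an explicit infinite set of poles common to the two series.

## 1. Introduction

Let
$$\mathcal S=\{(-1,1),(1,1),(1,-1)\},\qquad \mathcal T=\{(-1,1),(0,1),(1,-1)\}.$$
For either step set, let $Q(x,y;t)$ count the walks that start at the origin and stay in $\mathbb Z_{\ge0}^2$, with $x,y$ marking the endpoint and $t$ the length. Put $W(t)=Q(1,1;t)$. A series is *holonomic* if, in each of its variables, it satisfies a nontrivial linear differential equation with polynomial coefficients.

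**Theorem** (Mishna–Rechnitzer [MR, Theorems 1.1 and 1.2]). *None of $W_{\mathcal S}(t)$, $W_{\mathcal T}(t)$, $Q_{\mathcal S}(x,y;t)$, $Q_{\mathcal T}(x,y;t)$ is holonomic.*

### Previous proofs

Mishna and Rechnitzer use the iterated kernel method, which goes back to [BP, JPR]. They write $W$ as a sum over compositions of algebraic functions and substitute $t=q/(1+q^2)$. They then eliminate radicals to get polynomials of degree about $4n$ whose roots include the poles of the $n$th iterate. For $\mathcal T$ there are two sums, and cancellation between them is excluded by a case analysis modulo 4.

The simplest proof I know of in the literature is that of Melczer and Mishna [MM]. It streamlines this method, corrects an analytic error in [MR], and covers three further models. It still computes the iterates in the variable $q$, derives polynomials containing their poles, decides which roots are true poles, and separates the roots for different $n$. Asymmetric models such as $\mathcal T$ need a separate treatment.

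Difference Galois theory gives the stronger property of differential transcendence for the trivariate series [DHRS, DH, BDR]. These results do not pass to the specialization $W$, as [BDR] points out.

### What is new

The theorem is known, and the contribution here is a simpler proof. I keep three ideas from [MR]: telescoping the kernel equation, the linear recurrence for the reciprocals of the iterates of $\mathcal S$, and looking for poles on the imaginary axis. The simplifications are these.

1. The substitution $(x,y)\mapsto(x^2,xy)$ maps the kernel curve of $\mathcal S$ to that of $\mathcal T$. One recurrence and one set of poles therefore serve both models.
2. We write down a solution of the recurrence that vanishes at a prescribed index. This one formula gives the existence, distinctness and non-cancellation of the poles.
3. The second sum for $\mathcal T$ has no pole on the imaginary axis, because a pole there would force the number $1$ to be purely imaginary. This replaces the case analysis.

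No algebraic functions are composed and no radicals are eliminated. Section 2 is the whole proof, and it uses only basic complex analysis.

## 2. Proof of the theorem

Put $z=1/t$ and
$$U=\{z:\operatorname{Im}z>0,\ |z|>3\},\qquad \Omega=(\mathbb C\setminus\mathbb R)\cup(2,\sqrt8).$$
The domain $\Omega$ consists of two half-planes joined through a real interval. We shall continue $W(1/z)$ from $U$ to $\Omega$ and find infinitely many poles in the lower half-plane.

### Step 1. Two sequences

Call $(c_n)_{n\ge0}$ a *chain* at $z$ if
$$c_{n-1}+c_{n+1}=zc_n\qquad(n\ge1),\tag{1}$$
$$c_n^2+c_{n+1}^2+1=zc_nc_{n+1}\qquad(n\ge0).\tag{2}$$
Under (1), the quantity $c_n^2+c_{n+1}^2-zc_nc_{n+1}$ does not depend on $n$. So it suffices to check (2) at one index. We define two chains, holomorphic in $z\in\Omega$.

**The chain $a$.** For $z\in\Omega$, the equation $w+2/w=z$ has no real root, and its roots have product $2$. So exactly one root lies in the upper half-plane. It is simple, hence holomorphic in $z$. Call it $a_1$, and put $a_0=1$. Thus $a$ is *the unique chain with $a_0=1$ and $\operatorname{Im}a_1>0$.*

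**The chain $b$.** Using principal square roots, put
$$b_0=\tfrac12\left(\sqrt{z+1}-i\sqrt{3-z}\right),\qquad b_1=\tfrac12\left(\sqrt{z+1}+i\sqrt{3-z}\right).$$
Then $b_0b_1=1$ and $b_0^2+b_1^2=z-1$, so (2) holds.

Let $z\in U$. Since $\operatorname{Im}z=(1-2|a_1|^{-2})\operatorname{Im}a_1$, we have $|a_1|>1=|a_0|$. Since $\sqrt{z+1}$ and $i\sqrt{3-z}$ both lie in the open first quadrant, we have $|b_1|>1>|b_0|$. By (1) and induction, both chains satisfy
$$|c_{n+1}|\ge2|c_n|\qquad(n\ge1,\ z\in U).\tag{3}$$

### Step 2. Telescoping

The step polynomials are
$$P_{\mathcal S}(x,y)=\frac xy+\frac yx+xy,\qquad P_{\mathcal T}(x,y)=\frac xy+\frac yx+y.$$
A nonempty walk is a shorter walk followed by a step. The step $(1,-1)$ is forbidden on the $x$-axis, and $(-1,1)$ is forbidden on the $y$-axis. Hence
$$xy\,\bigl(1-tP(x,y)\bigr)\,Q(x,y;t)=xy-F(x)-G(y),$$
where $F(x)=tx^2Q(x,0;t)$ and $G(y)=ty^2Q(0,y;t)$.

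Fix $z\in U$. There are at most $3^n$ walks of length $n$, so these series converge absolutely for $|x|,|y|\le1$. We obtain
$$(1-3t)W=1-F(1)-G(1),\tag{4}$$
$$F(x)+G(y)=xy\quad\text{whenever }P(x,y)=z\text{ and }0<|x|,|y|\le1.\tag{5}$$

Equation (2) says that $P_{\mathcal S}(1/c_n,1/c_{n\pm1})=z$. Moreover,
$$P_{\mathcal T}(x^2,xy)=P_{\mathcal S}(x,y).$$
So for $n\ge1$ we may apply (5) at
$$\Bigl(\frac1{a_n},\frac1{a_{n\pm1}}\Bigr)\ \text{ for }\mathcal S,\qquad\qquad \Bigl(\frac1{c_n^2},\frac1{c_nc_{n\pm1}}\Bigr)\ \text{ for }\mathcal T,\quad c\in\{a,b\}.$$
All these coordinates have modulus at most $1$ by Step 1. Write
$$\delta_n(c)=\frac1{c_{n-1}}-\frac1{c_{n+1}}.$$
Subtracting the equations for the two signs eliminates $F$:
$$\mathcal S:\quad G\Bigl(\frac1{a_{n-1}}\Bigr)-G\Bigl(\frac1{a_{n+1}}\Bigr)=\frac{\delta_n(a)}{a_n},$$
$$\mathcal T:\quad G\Bigl(\frac1{c_{n-1}c_n}\Bigr)-G\Bigl(\frac1{c_nc_{n+1}}\Bigr)=\frac{\delta_n(c)}{c_n^3}.$$

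By (3) and $G(0)=0$, these relations telescope. The first, summed over even $n\ge2$, gives $G(1/a_1)$. The second, summed over $n\ge1$, gives $G(1/a_1)$ when $c=a$ and $G(1)$ when $c=b$.

In both models, (5) at $(1,1/a_1)$ gives $F(1)=1/a_1-G(1/a_1)$. For $\mathcal S$, symmetry gives $F=G$. Thus (4) becomes
$$(1-3t)W_{\mathcal S}=1-\frac2{a_1}+2\sum_{n=2,4,6,\dots}\frac{\delta_n(a)}{a_n},\tag{6}$$
$$(1-3t)W_{\mathcal T}=1-\frac1{a_1}+\sum_{n\ge1}\frac{\delta_n(a)}{a_n^3}-\sum_{n\ge1}\frac{\delta_n(b)}{b_n^3}.\tag{7}$$

### Step 3. Continuation to $\Omega$

Since $\Omega$ avoids $[-2,2]$, we can write $z=\lambda+\lambda^{-1}$ with $\lambda$ holomorphic on $\Omega$ and $|\lambda|>1$. For $c\in\{a,b\}$, recurrence (1) gives
$$c_n=A\lambda^n+B\lambda^{-n}$$
with $A,B$ holomorphic on $\Omega$. The function $A$ has no zero, since at a zero we would have $c_n\to0$, contradicting (2).

Hence $|c_n|$ eventually grows geometrically, uniformly on each compact subset of $\Omega$. Sufficiently far tails of the sums in (6) and (7) therefore converge uniformly there. Each individual term is meromorphic, because no $c_n$ vanishes on $U$.

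So (6) and (7) continue both functions $W(1/z)$ meromorphically to $\Omega$. The polar part of each sum at any point comes from finitely many terms. The factor $1-3/z$ has no zero or pole in $\Omega$.

### Step 4. The poles

The Fibonacci polynomials $f_n(s)$, $n\in\mathbb Z$, are defined by
$$f_0=0,\qquad f_1=1,\qquad f_{n+1}=sf_n+f_{n-1}.$$
For $n\ge1$ they are nonzero with nonnegative coefficients, and $f_{-n}=(-1)^{n+1}f_n$.

Let $N\ge2$ be even. Then $f_N(0)=0$, so there is a unique $s_N>0$ with $f_N(s_N)=1$. Since $f_{N+2}>f_N$ on $(0,\infty)$, we have $s_2>s_4>\cdots$.

**Claim.** *Both $W_{\mathcal S}(1/z)$ and $W_{\mathcal T}(1/z)$ have a pole at $z_N=-is_N$.*

The sequence $c_n=i^nf_{N-n}(s_N)$ satisfies (1) at $z_N$, because
$$c_{n-1}+c_{n+1}=i^{n-1}\bigl(f_{N-n+1}(s_N)-f_{N-n-1}(s_N)\bigr)=-is_Nc_n.$$
It satisfies (2) at $n=N$, because $c_N=0$ and $c_{N+1}=\pm i$. Also $c_0=1$ and $\operatorname{Im}c_1>0$. By the uniqueness in Step 1,
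$$a_n(z_N)=i^nf_{N-n}(s_N)\qquad\text{for all }n\ge0.$$
So $a_N$ vanishes at $z_N$, say to order $m\ge1$. No other $a_n$ vanishes there, and $\delta_N(a)$ takes the value $2i^{1-N}\ne0$.

In (6), only the term $n=N$ is singular at $z_N$, and it has a pole of order $m$. In the first sum of (7), the term $n=N$ has a pole of order $3m$, while the other terms have poles of order at most $m$.

The second sum of (7) is holomorphic at $z_N$. Indeed, suppose that $b_k(z_N)=0$. Then $b_{k+1}(z_N)=\pm i$ by (2). Since $z_N\in i\mathbb R$, running (1) backwards shows that the values $b_n(z_N)$ lie alternately in $\mathbb R$ and $i\mathbb R$. This gives $1=b_0b_1\in i\mathbb R$, which is absurd. The claim follows.

### Step 5. Conclusion

Suppose $W$ is holonomic. Since $d/dt=-z^2\,d/dz$, the function $V(z)=W(1/z)$ satisfies an equation
$$p_rV^{(r)}+\dots+p_0V=0,\qquad p_j\in\mathbb C[z],\quad p_r\neq0.$$
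By the identity theorem, this holds throughout $\Omega$. At a pole of $V$, the derivative $V^{(r)}$ has a pole of higher order than all the lower derivatives, so $p_r$ must vanish there. Thus $p_r$ vanishes at the infinitely many points $z_2,z_4,\dots$, a contradiction.

Finally, suppose that $\sum_jp_j(x,y,t)\,\partial_t^jQ=0$ with polynomials $p_j$ not all zero. This is an identity in $\mathbb C[x,y][[t]]$. Divide by the largest power of $x-1$ common to the $p_j$ and set $x=1$. Then do the same with $y$. The result is a nontrivial linear differential equation for $W$, which we have just excluded. So $Q$ is not holonomic either. ∎

## 3. Complements

Nothing in this section is needed for the theorem.

**A check.** The right sides of (6) and (7) expand as
$$1-2t-2t^3-8t^5-38t^7-\cdots,$$
$$1-2t-t^2-2t^3-2t^4-7t^5-8t^6-30t^7-\cdots.$$
Dividing by $1-3t$ gives the counts $1,1,3,7,21,55,165,457$ and $1,1,2,4,10,23,61,153$, in agreement with [MM, Table 1]. The first of our poles is $z_2=-i$, where $a=(1,i,0,-i,-1,\dots)$.

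**Comparison with [MR].** Formula (7) differs from its counterpart in the arXiv version of [MR]. Lemma 3.2 there identifies the iterates of the two models starting from $x=1$. In fact the second iterates are $1/a_2=1/(a_1^2+1)$ for $\mathcal S$ and $1/a_1^2$ for $\mathcal T$. The substitution in Step 2 gives the correct relation between the models.

**Walks ending on an axis.** The proof above also shows that $tQ(1,0;t)=F(1)$ is not holonomic in either model. The arXiv version of [MR] leaves the series $Q_{\mathcal T}(0,1;t)$ open at the end of its Section 3. The same method handles it, though I make no priority claim for the statement.

**Proposition.** *The series $Q_{\mathcal T}(0,1;t)$ is not holonomic.*

*Proof.* By Step 2, $tQ_{\mathcal T}(0,1;t)=\sum_{n\ge1}\delta_n(b)/b_n^3$. By Steps 3 and 5, it suffices to find infinitely many poles of this sum in $\Omega$.

Define polynomials $u_n$, $n\in\mathbb Z$, by $u_n(2\cos\theta)=\sin n\theta/\sin\theta$. They satisfy (1), and for $n\ne0$ they have no nonreal zeros. Fix $k\ge5$ and put $p=1+u_ku_{k-1}$. For $z=2\cos\theta\in(-1,2)$,
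$$p(z)=1+\frac{\cos\theta-\cos(2k-1)\theta}{2\sin^2\theta}\ge1-\frac1{2+z}>0.$$
On this interval $p$ takes the value $1$ at least three times, at $\theta=\pi/k,\,2\pi/k,\,3\pi/k$. A nonconstant polynomial with only real roots is strictly log-concave on any interval where it is positive, so it takes no value three times there. Hence $p$ has a nonreal root $\zeta$.

The sequence $c_n=iu_{k-n}(\zeta)$ is a chain at $\zeta$ with $c_0c_1=1$. By (2), $(c_1+c_0)^2=\zeta+1$ and $(c_1-c_0)^2=\zeta-3$. So $(c_0,c_1)$ is $\pm(b_0,b_1)$ or $\pm(b_1,b_0)$. Since $b_1(\bar z)=\overline{b_0(z)}$, replacing $\zeta$ by $\bar\zeta$ exchanges these two cases. We may therefore assume that $b(\zeta)=\pm c$.

Then $b_n(\zeta)=0$ exactly when $n=k$, and $\delta_k(b)$ takes the value $\pm2i$. As in Step 4, the sum has a pole at $\zeta$. Different $k$ give different poles, because $\zeta$ determines the vanishing index $k$. ∎
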